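# A short proof of the metric Ramsey dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartal, Linial, Mendel and Naor determined how large a subset one can find, in every $n$-point metric space, that is close either to an equilateral space or to a binary hierarchically well-separated tree. Their proof relies on the metric Ramsey theorem. We replace that theorem, and the tree surgery that follows it, by one short induction. The same framework gives their equilateral/lacunary dichotomy, and one family of examples gives all the upper bounds. The only outside results used are the classical upper and lower bounds on Ramsey numbers. The proof also covers the critical distortion $2$, which the original theorems omit.

## 1. The theorem

Metric spaces are finite, and logarithms are to base 2 unless indicated. The *aspect ratio* of a space is its largest distance divided by its smallest nonzero distance. For $k\ge1$ we consider four classes of spaces.

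* A space is *equilateral* if all its nonzero distances are equal.
* A *binary $k$-HST* is a single point, or a disjoint union of two binary $k$-HSTs of diameter at most $\Delta/k$, with all distances between the two parts equal to some $\Delta>0$. This is the usual tree definition in recursive form.
* A space is *$k$-skew* if every triple of distinct points has aspect ratio at least $k$.
* A space is *$k$-lacunary* if its points can be listed as $x_1,\dots,x_m$ with $d(x_i,x_j)=a_i$ for $i<j$, where $a_{i+1}\le a_i/k$.

A subset $S$ of $(X,d)$ is *$\alpha$-close* to a class if $S$ carries a metric $d'$ in that class with $d\le d'\le\alpha d$. Equivalently, $S$ embeds with distortion at most $\alpha$ in a member of the class. In particular, $S$ is $\alpha$-close to equilateral exactly when its aspect ratio is at most $\alpha$.

Given $\alpha$ and $k$, let $e(X)$, $b(X)$, $f(X)$, $\ell(X)$ be the largest sizes of subsets of $X$ that are $\alpha$-close to the four classes, respectively. Taking minima over $n$-point spaces $X$, put
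$$
E_k(\alpha,n)=\min_X\max\{e,b\},\qquad F_k(\alpha,n)=\min_X\max\{e,f\},\qquad D_k(\alpha,n)=\min_X\max\{e,\ell\}.
$$
A binary $k$-HST is $k$-skew, since the first split that separates a triple leaves two of its points together. Hence $E_k\le F_k$.

**Theorem.** *Let $\alpha>1$, $k>1$ and $n\ge3$. The following estimates hold, with positive constants depending only on $\alpha$ and $k$.*

| | $\alpha>2$ | $1<\alpha\le 2$ |
|---|---|---|
| $E_k(\alpha,n)$ and $F_k(\alpha,n)$ | $2^{\Theta(\sqrt{\log n})}$ | $\Theta(\log n/\log\log n)$ |
| $D_k(\alpha,n)$ | $\Theta(\log n/\log\log n)$ | $\Theta(\sqrt{\log n})$ |

*For $\alpha\le2$, the constants in the upper bounds depend only on $k$. Moreover,*
$$c(\alpha)\log n\le D_1(\alpha,n)\le\lceil\log n\rceil+1 .$$

### Previous work

For $\alpha\ne2$, and with $k>2$ in the case of $F_k$, this is Theorems 4 and 5 of Bartal, Linial, Mendel and Naor [1]. The first row is their *metric dichotomy*, and the rest is their *equilateral/lacunary dichotomy*. Earlier lower bounds are due to Bourgain, Figiel and Milman [6] (for $D_1$), Karloff, Rabani and Ravid [10] (for $D_k(4,n)$), and Blum, Karloff, Rabani and Saks [5] (implicitly, for $E_{\log n}(4,n)$). The upper bounds for $\alpha>2$ and for $D_1$ are derived in [1] from Bartal, Bollobás and Mendel [3].

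The hard part is the lower bound on $E_k$. With its prerequisites included, the proof in [1] has four stages:

1. Find a polynomially large subset close to an ultrametric. This is the metric Ramsey theorem [2].
2. Prune it to a $k$-HST [2, 3].
3. Extract a vertex of high degree or a large binary subtree.
4. For $\alpha<2$, reduce the distortion by Ramsey's theorem or by relabelling the tree.

Stage 1 has since been simplified. Naor and Tao [13] gave a three-page probabilistic proof for all distortions above 2, and [4, 11, 12] give short proofs for larger distortions. The simplest complete proof of the metric dichotomy that I know of substitutes such a proof for stage 1 and keeps stages 2–4. It is also remarked in [1], without details, that the lower bound for $\alpha>2$ can be proved by arguments like those of [5].

### What is new

The main contribution is the proof of Proposition 3(b). It builds the binary tree directly, with the final distortion and separation, using two extremal choices and the convexity of $u^p$. There is no intermediate ultrametric, pruning or relabelling. For $k>1$, the distinction between $\alpha>2$ and $\alpha\le 2$ enters the lower bounds only through one covering estimate.

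The upper bounds treat skew spaces directly, without converting them to HSTs. This removes the restriction $k>2$ for $F_k$. A perturbation of the usual Ramsey-graph metric handles $\alpha=2$. To my knowledge, both extensions are new.

The other ingredients are adapted from earlier work. The net argument and Proposition 3(a) follow [1, 10]. Recursion on two separated subsets appears in [3, 5], and well-separated pairs are familiar from [7]. The examples are metric compositions, as in [1, 2]. Section 4 is the argument of [6], as streamlined in [1].

We use two classical facts.

* **(R1)** [9] For integers $q,m\ge2$, every $q$-colouring of the pairs of a set with at least $q^{qm}$ elements has a monochromatic $m$-element subset.
* **(R2)** [8] For every integer $s\ge2$, some graph on $s$ vertices has no clique or independent set with more than $2\log s$ vertices.

## 2. Lower bounds for $k>1$

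Fix $\alpha,k>1$. The letter $C$ denotes constants depending only on $\alpha$ and $k$. Put
$$\eta=\min\{1/k,\ (\alpha-1)/2\},\qquad \delta=\eta/12 .$$
For a space $X$ with at least two points, put
$$
w=\begin{cases}\log e(X)&\text{if }\alpha>2,\\ e(X)&\text{if }\alpha\le2.\end{cases}
$$
Since $e(X)\ge2$, we have $w\ge1$.

**Lemma 1 (covering).** *There is a positive integer $N$ with $\log N\le Cw$ such that*
$$
\text{every } S\subseteq X \text{ is a union of at most } N \text{ sets of diameter at most } \delta\operatorname{diam}S. \tag{1}
$$

*Proof.* Let $\beta=\alpha$ if $\alpha>2$, and $\beta=4$ otherwise. Let $h$ be the largest size of a subset of $X$ with aspect ratio at most $\beta$.

If $\alpha>2$, then $h=e(X)$. If $\alpha\le2$, the distances in such a subset are covered by $q=\lceil\log_\alpha4\rceil$ intervals of the form $[a,\alpha a]$. Colour each pair by an interval containing its distance. Monochromatic sets have at most $e(X)$ points, so $h<q^{q(e(X)+1)}$ by (R1). In both cases $\log h\le Cw$.

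Given $S$ of diameter $\Delta>0$, take a maximal subset of $S$ with pairwise distances at least $\Delta/\beta$. It has at most $h$ points, and the balls of radius $\Delta/\beta$ around them cover $S$. So $S$ is a union of at most $h$ sets of diameter at most $(2/\beta)\Delta$. Repeat this $j=\lceil\log_{\beta/2}(1/\delta)\rceil$ times and take $N=h^j$. ∎

Call disjoint nonempty sets $A,B\subseteq X$ *well separated* if both have diameter at most $\eta\, d(A,B)$, where $d(A,B)$ is the least distance between them.

**Lemma 2 (gluing).** *If $A,B\subseteq X$ are well separated, then $b(X)\ge b(A)+b(B)$ and $\ell(X)\ge\ell(A)+1$.*

*Proof.* Put $\Delta=\alpha\, d(A,B)$. Since $1+2\eta\le\alpha$, all distances between $A$ and $B$ lie in $[\Delta/\alpha,\Delta]$.

Take subsets realizing $b(A)$ and $b(B)$, with their approximating metrics. These metrics have diameter at most $\alpha\eta\, d(A,B)\le\Delta/k$. Setting all distances between the two subsets equal to $\Delta$ therefore gives a binary $k$-HST $d'$ with $d\le d'\le\alpha d$. For $\ell$, do the same with a subset realizing $\ell(A)$ and one point of $B$, listed first. ∎

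**Proposition 3.** *Let $X$ be a nonempty space satisfying (1). Put $M=N/(2\delta)$ and $p=\log(1+M)$. Then*
$$\text{(a)}\quad |X|\le N^{\ell(X)-1},\qquad\qquad\text{(b)}\quad |X|\le b(X)^p .$$

*Proof.* Property (1) passes to subsets, so we use induction on $|X|$ with $N$ fixed. Both claims hold for one point. Suppose $|X|\ge2$.

**(a)** Let $\Delta=\operatorname{diam}X=d(x,y)$. By (1), some set $A$ of diameter at most $\delta\Delta$ has at least $|X|/N$ points. Since $\Delta\le d(x,A)+\delta\Delta+d(y,A)$, we may assume $d(x,A)\ge\Delta/3$. Then $A$ and $\{x\}$ are well separated. By induction and Lemma 2,
$$|X|\le N|A|\le N^{\ell(A)}\le N^{\ell(X)-1}.$$

**(b)** *Step 1: every point gives a well-separated pair.* For $x\in X$ let
$$g_x(r)=|\{y\in X: d(x,y)\ge r\}|,$$
and choose $r_x>0$ to **maximize $r\,g_x(r)$**. The maximum is positive and is attained at one of the distances from $x$. With $m=g_x(r_x)$, maximality gives
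$$g_x(2r_x)\le \frac m2,\qquad g_x(4\delta r_x)\le \frac m{4\delta}.$$

By the first inequality, the annulus $\{y: r_x\le d(x,y)<2r_x\}$ has at least $m/2$ points. Its diameter is at most $4r_x$, so by (1) it contains a set $B_x$ with
$$\operatorname{diam}B_x\le4\delta r_x,\qquad |B_x|\ge \frac m{2N}.$$
By the second inequality, the ball $A_x=\{y:d(x,y)\le4\delta r_x\}$ misses at most $m/(4\delta)\le M|B_x|$ points. Thus
$$|X|\le|A_x|+M|B_x|. \tag{2}$$
The sets $A_x$ and $B_x$ are well separated: their diameters are at most $8\delta r_x=\frac23\eta r_x$, and their distance is at least $(1-4\delta)r_x\ge\frac23r_x$.

*Step 2: choosing the point.* Write $b=b(X)$. Choose $x$ to **minimize $r_x$**, and take any $y\in B_x$. Since $\operatorname{diam}B_x\le4\delta r_x\le4\delta r_y$, we have $B_x\subseteq A_y$. By Lemma 2,
$$b(B_x)+b(B_y)\le b(A_y)+b(B_y)\le b .$$
So for some $z\in\{x,y\}$, the number $u=b(B_z)$ is at most $b/2$. Lemma 2 also gives $b(A_z)\le b-u$.

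Apply (2) at $z$, and the induction hypothesis to the proper subsets $A_z$ and $B_z$:
$$|X|\le(b-u)^p+Mu^p .$$
The right side is convex in $u$, because $p\ge1$. It equals $b^p$ at $u=0$, and also at $u=b/2$, because $2^p=1+M$. Hence it is at most $b^p$. ∎

**The lower bounds in the table.** Let $|X|=n$ and $L=\log n$. By Lemma 1, both $\log N$ and $p$ are at most $Cw$. Proposition 3 therefore gives
$$L\le C\,w\log b(X),\qquad L\le C\,w\,\ell(X). \tag{3}$$

* For $m=\max\{e(X),b(X)\}$, we get $L\le C(\log m)^2$ if $\alpha>2$, and $L\le Cm\log m$ if $\alpha\le2$.
* For $m=\max\{e(X),\ell(X)\}$, we get $L\le Cm\log m$ if $\alpha>2$, and $L\le Cm^2$ if $\alpha\le2$.

The inequality $L\le Cm\log m$ forces $m\ge\min\{L,\ L/(C\log L)\}$. Together with $E_k\le F_k$, this proves every lower bound in the table. ∎

## 3. Upper bounds

Fix integers $s\ge2$ and $t\ge1$, and a graph on $V=\{1,\dots,s\}$ as in (R2). For $u<v$ in $V$, put
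$$
\rho(u,v)=\rho(v,u)=3^{v-s}+\begin{cases}1&\text{if } uv \text{ is an edge},\\2&\text{otherwise.}\end{cases}
$$
This is the sum of the ultrametric $3^{\max(u,v)-s}$ and a metric with distances 1 and 2. So $\rho$ is a metric, with nonzero values in $(1,3]$.

Let $K=3\alpha$ and $X=V^t$. The *level* of a pair of distinct words $x,y\in X$ is the first index $i$ with $x_i\ne y_i$. For such a pair put
$$d(x,y)=K^{-i}\rho(x_i,y_i)\in(K^{-i},\,3K^{-i}].$$
By the choice of $K$,
$$\text{a distance of level } i \text{ is more than } \alpha \text{ times any distance of level } j>i. \tag{4}$$

To check that $d$ is a metric, take three distinct words and the first coordinate where they do not all agree. If the three letters there are distinct, the triangle is a scaled $\rho$-triangle. Otherwise two sides are equal and the third is shorter.

**Lemma 4.** *This space $X$ has the following properties.*

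1. *$e(X)\le s$. If $\alpha\le2$, then also $e(X)\le4\log s$.*
2. *If $k>1$, then $f(X)\le W^t$, where $W\ge2$ depends only on $\alpha$ and $k$.*
3. *If $k>1$, then $\ell(X)\le2+t\log_kK$.*
4. *If $k=1$ and $s=2$, then $\ell(X)\le t+1$.*

*Proof.* **1.** By (4), all pairs in a set of aspect ratio at most $\alpha$ have the same level. The set is therefore a scaled copy of some $T\subseteq(V,\rho)$, and has at most $s$ points.

Suppose $\alpha\le2$. By (R2), it suffices to split $T$ into an independent set and a clique. If $T$ is not independent, let $v$ be the least element of $T$ that has a neighbour $u<v$ in $T$. The elements of $T$ below $v$ are independent. The remaining elements form a clique, since a non-adjacent pair with $v\le u'<v'$ would give
$$\rho(u',v')\ge2+3\cdot3^{v-s}>2\rho(u,v).$$

**2.** Let $S\subseteq X$ carry a $k$-skew metric $d'$ with $d\le d'\le\alpha d$. Put $q=\lceil\log_kK\rceil+1$ and $W=q^{3q}$.

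Fix a prefix of length $i-1$. For each letter that follows this prefix in some word of $S$, choose one such word. All pairs of chosen words have level $i$, so they satisfy $1<K^id'\le K$. Colour these pairs by $\lfloor\log_k(K^id')\rfloor$, which uses at most $q$ colours. A monochromatic triangle would have $d'$-aspect ratio less than $k$. So by (R1), fewer than $W$ words were chosen.

Thus every prefix has fewer than $W$ one-letter extensions occurring in $S$, and $|S|\le W^t$.

**3.** A $k$-lacunary metric on $m\ge2$ points has aspect ratio at least $k^{m-2}$. A metric $d'$ with $d\le d'\le\alpha d$ has all its nonzero values in $(K^{-t},1]$. Hence $k^{m-2}\le K^t$.

**4.** Let $x^1,\dots,x^m$ be $\alpha$-close to a $1$-lacunary space, listed in the lacunary order. For fixed $i<m$, the distances $d(x^i,x^j)$ with $j>i$ are within a factor $\alpha$ of each other. By (4) they have a common level $\lambda_i$. As there are only two letters, the words $x^{i+1},\dots,x^m$ agree in their first $\lambda_i$ coordinates. Hence $1\le\lambda_1<\dots<\lambda_{m-1}\le t$. ∎

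**The upper bounds in the Theorem.** Let $L=\log n$. Choose $t$ from the table below and put $s=2^{\lceil L/t\rceil}$. Then $s^t\ge n$, and Lemma 4 gives the stated bounds for any $n$-point subset of $V^t$.

| Case | $t$ | Bound on $e$ | Other bound |
|---|---|---|---|
| $F_k$, $\alpha>2$ | $\lceil\sqrt L\rceil$ | $2^{\sqrt L+1}$ | $f\le W^{\sqrt L+1}$ |
| $F_k$, $\alpha\le2$ | $\lceil\log L/(2\log W)\rceil$ | $O(L/\log L)$ | $f\le W\sqrt L$ |
| $D_k$, $\alpha>2$ | $\lceil2L/\log L\rceil$ | $2\sqrt L$ | $\ell=O(L/\log L)$ |
| $D_k$, $\alpha\le2$ | $\lceil\sqrt L\rceil$ | $4(\sqrt L+1)$ | $\ell=O(\sqrt L)$ |
| $D_1$ | $\lceil L\rceil$ | $2$ | $\ell\le\lceil L\rceil+1$ |

Since $E_k\le F_k$ and $\sqrt L=O(L/\log L)$, all the upper bounds follow. The functions $E_k,F_k,D_k$ are nondecreasing in $\alpha$, so the constants for $\alpha=2$ serve for every $\alpha\le2$. ∎

## 4. The lower bound for $D_1$

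Let $|X|=n$. Put $q=\lceil\log_\alpha2\rceil+1$, and $\lambda(x,y)=\lceil\log_\alpha d(x,y)\rceil$ for $x\neq y$. Start with $S_1=X$.

Suppose $S_i$ has diameter $\Delta>0$, and take two of its points at distance $\Delta$. Every point of $S_i$ is at distance at least $\Delta/2$ from one of them. So one of them, call it $x_i$, is at distance at least $\Delta/2$ from at least half of $S_i$. On that half, $\lambda(x_i,\cdot)$ takes values among the $q$ consecutive integers ending at $\lceil\log_\alpha\Delta\rceil$. Hence it has a constant value $\lambda_i$ on some $S_{i+1}\subseteq S_i\setminus\{x_i\}$ with $|S_{i+1}|\ge|S_i|/(2q)$. Every pair in $S_i$ satisfies $\lambda<\lambda_i+q$.

Continue until a single point remains. This takes $m\ge\log n/\log(2q)$ steps. For $i<j\le m$ we have
$$\lambda(x_i,x_j)=\lambda_i,\qquad \lambda_j<\lambda_i+q .$$
Keep at least $m/q$ indices whose values $\lambda_i$ are congruent modulo $q$. Along these indices $\lambda_i$ is nonincreasing. So $d'(x_i,x_j)=\alpha^{\lambda_i}$, for $i<j$, is a $1$-lacunary metric with $d\le d'\le\alpha d$. Therefore
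$$D_1(\alpha,n)\ge\frac{\log n}{q\log(2q)} .$$
This completes the proof of the Theorem. ∎

## 5. Remarks

**Asymmetric versions.** The inequalities (3) give the asymmetric dichotomies mentioned in [1], in which the two alternatives have different target sizes. They are sharp up to constants. Indeed, for all $s$ and $t$, the space of Section 3 has $\log|X|=t\log s$, while $w\le4\log s$, $\log b=O(t)$ and $\ell=O(t)$.

**Explicit constants for $E_k$.** In Section 2, $p\le j\log h+\log(7/\eta)$. Substituting the values of $j$ and $h$ from Lemma 1 gives, for $0<\varepsilon\le1$, $k>1$ and an absolute constant $c>0$,
$$
\log E_k(2+\varepsilon,n)\ge\sqrt{\frac{c\,\varepsilon\log n}{\log(2k)}},\qquad
E_k(1+\varepsilon,n)\ge\frac{c\,\varepsilon}{\log(2/\varepsilon)\log(2k/\varepsilon)}\cdot\frac{\log n}{\log\log n}.
$$
The first bound slightly improves the one in [1], which has $\log(2k/\varepsilon)$ in place of $\log(2k)$. The second has the same dependence on $\varepsilon$ and $k$ as in [1].
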